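\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{The spatial $\Lambda$-Fleming--Viot process on a large torus:\\
The joint law of gene trees at linked loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the spatial $\Lambda$-Fleming--Viot process with recombination on the two-dimensional torus of side $L$, driven by small events of radius $O(1)$ and by rare large events of radius $O(L^\alpha)$. Etheridge and V\'eber studied two individuals at two loci, sampled at distance $L^\beta$ with $\beta>\alpha$. They left open the critical recombination rate and the range $\beta\le\alpha$. We settle both cases, and determine the limiting joint law of all the gene trees for any fixed number of individuals and loci. The results hold for every $\alpha\in(0,1]$, arbitrary recombination rates and any vanishing frequency of large events. For two individuals, the sampling distance need only tend to infinity. At the critical rate we obtain the ancestral recombination graph, with an identified effective recombination rate. For nearby individuals we obtain a spatial version of that graph, in which even unlinked loci remain correlated. As a consequence, we give a necessary and sufficient condition for two loci to be asymptotically independent.
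\end{abstract}

\section{Introduction}

\subsection{Background}

In a well-mixed population, the gene trees at linked neutral loci are described by the ancestral recombination graph \cite{G81,H83}. Pairs of ancestors merge at a constant rate, and each ancestor splits at a rate given by the recombination map. In a population spread over two dimensions, the two ancestors created by a recombination are neighbours, and they usually merge again almost at once. It is then not clear which recombinations leave a trace in the genealogy.

At a single locus, the effect of space is well understood. Cox and Griffeath \cite{CG} found Kingman's coalescent, on a logarithmic timescale, in coalescing random walks on $\IZ^2$. Limits on the torus were obtained in \cite{C89,CD,ZCD}. Barton, Etheridge and V\'eber \cite{BEV} proved corresponding results for the spatial $\Lambda$-Fleming--Viot process with large extinction/recolonization events. For two loci, Lessard and Wakeley \cite{LW} obtained the ancestral recombination graph in the island model, and Birkner, Blath and Eldon \cite{BBE} derived a version with multiple mergers for a population without spatial structure. Approximations for shared sequence blocks in two dimensions are developed in \cite{BEKV}.

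The closest work to ours is that of Etheridge and V\'eber \cite{EV}. They added recombination to the model of \cite{BEV} and introduced the idea of an effective recombination, on which we rely. For two individuals and two loci, they found the limiting law of the smaller of the two coalescence times. Their theorems require a sampling distance that exceeds the radius of the large events by a power of $L$, and a frequency of large events in a restricted range. The loci are then either independent, or completely correlated up to a threshold and independent afterwards. They describe two remaining cases, critical recombination and nearby individuals, and single out the second as an important open question. We know of no later solution to either.

Our aim is to solve both, for any number of individuals and loci, and without the restriction on the frequency of large events.

\subsection{The model}

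The population lives on the torus $\IT(L)$ of side $L$. A chromosome has $m$ loci, and \emph{junction} $k$ lies between loci $k$ and $k+1$. Fix $\alpha\in(0,1]$, radii $R_s,R_B>0$, impacts $u_s,u_B\in(0,1)$, and laws $\lambda_s,\lambda_B$ on $\{1,2,\dots\}$ with $\lambda_s(\{1\})<1$. The following parameters depend on $L$:
\[
A=L^\alpha,\qquad \rho\in(0,\infty]\ \text{ with }\rho\to\infty,\qquad r_1,\dots,r_{m-1}\ge0\ \text{ with }\textstyle\sum_kr_k\le1 .
\]
Events fall according to two independent Poisson point processes.
\begin{itemize}
\item \emph{Small events} have intensity $dt\otimes dx$, radius $R_s$, impact $u_s$, and a number of parents with law $\lambda_s$.
\item \emph{Large events} have intensity $(\rho A^2)^{-1}dt\otimes dx$, radius $R_BA$, impact $u_B$, and a number of parents with law $\lambda_B$.
\end{itemize}
The parents are taken from independent uniform points of the disc covered by the event. Throughout the disc, their offspring replace a fraction of the population equal to the impact. An offspring copies a uniformly chosen parent, with one exception. In a small event with at least two parents, with probability $r_k$ it undergoes a \emph{crossover} at junction $k$. It then chooses an ordered pair of distinct parents uniformly, and takes loci $1,\dots,k$ from the first and the other loci from the second.

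For $m=2$ this is the model of \cite{EV}, where it is also assumed that $\log L\le\rho\le CL^{2\alpha}$. For $e\in\{s,B\}$ we set
\[
V_e=\pi R_e^2,\qquad p_e=\sum_j\frac{\lambda_e(\{j\})}j,\qquad \sigma_e^2=\frac{u_eV_e^2}{2\pi},\qquad c_0=u_sV_s(1-\lambda_s(\{1\})).
\]
We write $b_L=\rho/A^2$, and assume that $b_L\to b\in[0,\infty]$.

\subsection{Genealogical relationships}\label{sec:gen}

Sample $n\ge2$ individuals at distinct points $x_1=0,x_2,\dots,x_n$, and let $d_L=\min_{i\ne j}|x_i-x_j|$. We follow the $nm$ lineages $(i,k)$, one for each individual $i$ and locus $k$, backwards in time. Each ancestral individual covered by an event is affected, independently, with probability equal to the impact. Its lineages then move to the parent or parents that it chooses. Lineages that reach the same parent are carried by one individual. Let $\tau_{ij}^k$ be the coalescence time of $(i,k)$ and $(j,k)$. These times determine all $m$ gene trees.

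Any subset of the lineages follows the same rules, and is Markov in the filtration of the whole system. A single lineage is a compound Poisson process, which we call the \emph{free walk}. Its jumps are differences of two independent uniform points of the disc of an event. For $\alpha<1$, its variance per coordinate and per unit time is
\[
D=\sigma_s^2+\sigma_B^2/b_L .
\]
For two lineages, let $X(t)$ be the difference of their positions, with $X(t)=\dagger$ if one individual carries both. Away from $\dagger$, the dynamics of $X$ do not depend on the loci. The state $\dagger$ is left at rate $c_0r$, where $r$ is the sum of the $r_k$ over the junctions between the two loci. The new state has the law $\nu$ of the difference of two independent uniform points of $B(0,R_s)$.

\subsection{Main results}

Suppose for the moment that $\alpha<1$. We shall show that two lineages just separated by a crossover reach distance $d$ before merging again with probability asymptotic to $1/h(d)$. The function $h$, and the length $a$ above which this holds, are as follows.
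\begin{itemize}
\item \emph{Frequent large events} ($b<\infty$): $a=A$ and
\[
h(d)=u_sp_sH_b^{-1}\log\sqrt\rho\;\log_+(d/A).
\]
\item \emph{Rare large events} ($b=\infty$): $a=1$ and, with $\kappa=u_Bp_B\sigma_B^2/\sigma_s^2$,
\[
h(d)=u_sp_s\bigl[\log_+d+\kappa b_L^{-1}\log A\,\log_+(d/A)\bigr].
\]
\end{itemize}
To define $H_b$, start two distinct particles at the same point of $\IR^2$. Let them perform independent Brownian motions of variance $b\sigma_s^2$ per coordinate, and subject them to large events with $A=\rho=1$. Let $P(K)$ be the probability that they reach distance $K$ before merging. We prove in Proposition~\ref{prop:escape} that
\begin{equation}\label{eq:H}
H_b=\lim_{K\to\infty}P(K)\log K\in(0,\infty),\qquad H_0=\frac1{u_Bp_B}-\frac1{2-u_B}.
\end{equation}
The timescale of coalescence on the whole torus is
\[
\varpi=\frac{L^2\log(L/A)}{2\pi D}\,\frac{h(L)}{h(L)-h(A)}\asymp\frac{L^2\log L}D .
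\]
The model with $\rho=\infty$ will be called the \emph{small system}. It does not depend on $\alpha$, and we regard it as an instance of the rare case with $\alpha=1/2$. Its quantities carry a circle, so that $h^\circ=u_sp_s\log_+$ and $\varpi^\circ=L^2\log L/(2\pi\sigma_s^2)$.

We distinguish two kinds of sample, and attach to each a length $\ell_*$ and a time $\Theta$.
\begin{itemize}
\item The sample is \emph{far} if $\alpha<1$ and $d_L/a\to\infty$. We set $\ell_*=L$ and $\Theta=\varpi$.
\item The sample is \emph{local} if $d_L\to\infty$, each $x_i/A$ has a finite limit $\xi_i$, and either $b<\infty$ or $\alpha=1$. We set $\Theta=\rho\wedge\varpi^\circ$ and $\ell_*=\sigma_s\sqrt\Theta\wedge L$. In the definitions below, $h$ and $D$ then stand for $h^\circ$ and $\sigma_s^2$.
\end{itemize}
Up to subsequences, every sample of size two with $d_L\to\infty$ is far or local. In both cases we measure time with the increasing clock
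\[
\Psi(t)=\log\frac{h(d(t))}{h(d_L)}+\frac t\Theta,\qquad\text{where } d(t)=d_L\vee\bigl(\sqrt{Dt}\wedge\ell_*\bigr).
\]
Let $t_k=\inf\{t:c_0r_kt\ge h(d(t))\}$. Passing to a subsequence, we may assume that the following limits exist in $[0,\infty]$:
\begin{align*}
s_*&=\lim\log\frac{h(d_L\vee\ell_*)}{h(d_L)},& \eta_k&=\lim\frac{c_0r_k\Theta}{h(\ell_*)},\\
s_{ij}&=s_*\wedge\lim\Psi\bigl(|x_i-x_j|^2/D\bigr),& s_k&=s_*\wedge\lim\Psi(t_k).
\end{align*}

The limiting genealogy is a process of partitions of the lineages, started from the partition into sampled individuals. To \emph{cut} a block at junction $k$ is to separate its lineages at loci $\le k$ from the others. Each junction is open or closed, and blocks are cut instantly at open junctions. Two blocks are \emph{compatible} if no open junction separates their loci. There are two phases.
\begin{itemize}
\item \emph{First phase}, $0\le s<s_*$. Junction $k$ is open when $s>s_k$. Two compatible blocks merge at rate one once $s>s_{ij}$, where $i$ and $j$ are sampled individuals represented in the two blocks. The choice of $i,j$ is irrelevant, because $(s_{ij})$ satisfies the ultrametric inequality by (\ref{eq:slow}) below.
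\item \emph{Second phase}, $s\ge s_*$. Junction $k$ is open if $\eta_k=\infty$. Each block is cut at each closed junction $k$ at rate $\eta_k$. The mergers are specified in the theorems.
\end{itemize}
Let $S_{ij}^k$ be the first time at which $(i,k)$ and $(j,k)$ belong to one block.

\begin{thm}\label{thm:far}
Suppose that the sample is far. In the second phase, let each pair of compatible blocks merge at rate one. Then, as $L\to\infty$,
\begin{equation}\label{eq:main}
\bigl(\Psi(\tau_{ij}^k)\bigr)_{i<j,\;k\le m}\ \Longrightarrow\ \bigl(S_{ij}^k\bigr)_{i<j,\;k\le m}
\end{equation}
in distribution, as vectors with entries in $[0,\infty]$.
\end{thm}

The second phase is here the classical ancestral recombination graph. In the frequent case its recombination rates are
\begin{equation}\label{eq:eta}
\eta_k=\frac{R_s^2(1-\lambda_s(\{1\}))H_b}{p_s(\sigma_B^2+b\sigma_s^2)}\ \lim_{L\to\infty}\frac{r_k\,\rho\,L^{2(1-\alpha)}}{\log\rho}.
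\end{equation}

\begin{thm}\label{thm:local}
Suppose that the sample is local. Then (\ref{eq:main}) holds with the following second phase.
\begin{itemize}
\item[(a)] If $b<\infty$, blocks have positions in $\IR^2$ when $\alpha<1$, and in $\IT(1)$ when $\alpha=1$. A block starts at $\xi_i$, for any $i$ represented in it. Blocks perform independent Brownian motions of variance $b\sigma_s^2$ per coordinate, and the pieces of a cut block start from its position. Blocks also jump and merge in large events with $A=\rho=1$. There are no other mergers.
\item[(b)] If $b=\infty$ and $\alpha=1$, assume that $\Theta/\varpi^\circ\to\mu$ and $\Theta/\rho\to\mu'$. Each pair of compatible blocks merges at rate $\mu$. In addition, at rate $\mu'$ the blocks are placed independently and uniformly on $\IT(1)$ and undergo one large event of radius $R_B$.
\end{itemize}
\end{thm}

In case (a) we have $\Theta=\rho$ for large $L$, and
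\[
\eta_k=2V_s\bigl(1-\lambda_s(\{1\})\bigr)p_s^{-1}\lim_{L\to\infty}\frac{r_k\rho}{\log\rho}.
\]
The first phase is driven by small events alone. It is nontrivial only if all distances involved in its mergers are much smaller than $\sqrt\rho$.

\begin{remark}[Comparison with \cite{EV}]
Take $n=m=2$, $b<\infty$ and $d_L=L^\beta$ with $\beta>\alpha$. Put $\omega=(\log\rho)/(r_1\rho)$, and suppose that $1+\omega=L^{2(\gamma-\alpha)+o(1)}$. Then
\[
\Psi\bigl(\rho L^{2(t-\alpha)}\bigr)\to\log\frac{t-\alpha}{\beta-\alpha}\quad(\beta\le t\le1),\qquad s_1=\log\frac{(\beta\vee\gamma\wedge1)-\alpha}{\beta-\alpha}.
\]
For $\gamma<1$, Theorem~\ref{thm:far} gives the formulae of \cite[Theorems 1.4 and 1.5]{EV}. The case $\gamma=1$ is resolved by (\ref{eq:eta}), and the case $\beta\le\alpha$ by Theorem~\ref{thm:local}.

At the endpoint $\beta=\gamma=1$, part (b) of \cite[Theorem 1.4]{EV} needs the further hypothesis $\omega=o(L^{2(1-\alpha)})$. For example, if $r_1^{-1}=\rho L^{2(1-\alpha)}(\log L)^2$, then with high probability no crossover precedes coalescence.
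\end{remark}

\begin{remark}[Scope]
We do not treat bounded $\rho$ or bounded $d_L$. For $n\ge3$ and $b<\infty$, we do not treat samples in which some distances are $O(A)$ and others are much larger. We have no closed formula for $H_b$ when $b>0$.
\end{remark}

Section~\ref{sec:bio} draws consequences for two loci. Section~\ref{sec:one} contains the estimates that do not involve recombination, in particular the computation of $h$. Section~\ref{sec:many} adds recombination and proves the theorems. The logarithmic clock, and the principle that the other lineages are far away when two of them meet, go back to \cite{CG}. We prove the versions that we need.

\section{Biological consequences}\label{sec:bio}

In this section $n=m=2$. We write $S^k=S_{12}^k$ and $\eta=\eta_1$. Both $S^1$ and $S^2$ have continuous laws, so the loci are dependent in the limit whenever $\IP[S^1=S^2]>0$.

\begin{cor}\label{cor:equal}
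For a far sample,
\[
\IP[S^1=S^2]=1-e^{-s_1}+e^{-s_*}\,\frac{\eta+9}{2\eta^2+13\eta+9},
\]
where the last term is zero if $\eta=\infty$ or $s_*=\infty$. The times $S^1,S^2$ are independent if and only if this probability is zero.
\end{cor}

\begin{proof}
Before time $s_1$ there are two blocks, which merge at rate one. Once the junction is open, the loci evolve independently. We shall see in Section~\ref{sec:log} that $s_1<s_*<\infty$ forces $\eta=\infty$. It remains to consider the second phase with $\eta<\infty$, where the calculation is classical (compare \cite{G81}). Let $y_j$ be the probability of simultaneous coalescence when neither locus has coalesced and there are $j$ blocks. Then
\[
(1+2\eta)y_2=1+2\eta y_3,\qquad(3+\eta)y_3=y_2+\eta y_4,\qquad 6y_4=4y_3,
\]
so $y_2=(\eta+9)/(2\eta^2+13\eta+9)$. The probability in the statement vanishes only if the junction is open at all positive times.
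\end{proof}

The question posed in \cite{EV} is how far apart two individuals must be for the loci to decorrelate. We call the loci \emph{asymptotically independent} if $S^1$ and $S^2$ are independent along every subsequence to which one of the theorems applies.

\begin{cor}
Suppose that $b<\infty$ and $d_L\ge\rho^\e$ for some $\e>0$. Let $\omega=(\log\rho)/(r_1\rho)$. The loci are asymptotically independent if and only if
\[
\frac{d_L}{L^\alpha}\to\infty,\qquad \limsup_{L\to\infty}\frac{\log_+\omega}{2\log(d_L/L^\alpha)}\le1,\qquad \omega=o\bigl(L^{2(1-\alpha)}\bigr).
\]
\end{cor}

\begin{proof}
If $d_L/A$ is bounded along a subsequence, the sample is local and $s_*<\infty$. With positive probability there is no merger in the first phase, and finitely many large events then gather the four lineages and merge them simultaneously. So the loci are dependent.

For a far sample, put $y=\log(d_L/A)$ and $y_*=\log(L/A)$. The equation for $t_1$ gives $t_1/\rho\asymp\omega\log(d(t_1)/A)$. Hence
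\[
e^{s_1}=\lim\frac{y\vee(\frac12\log\omega\wedge y_*)}y,\qquad e^{s_*}=\lim\frac{y_*}y .
\]
By (\ref{eq:eta}), $\eta=\infty$ is the third condition. If $s_*>0$, Corollary~\ref{cor:equal} shows that independence is equivalent to $s_1=0$. This is the second condition, which then implies the third. If $s_*=0$, independence is equivalent to the third condition, which then implies the second.
\end{proof}

Thus the informal threshold $L^\alpha\sqrt{1+\omega}$ of \cite{EV} is correct on a logarithmic scale when $\omega=o(L^{2(1-\alpha)})$. Otherwise no sampling distance is large enough.

The dependence on distance need not be monotone. Suppose that $r_1>0$ is fixed, $d_L\to\infty$ and $\log d_L=o(\log\rho)$. Then Theorem~\ref{thm:local} applies with $s_*=\infty$ and $s_1=0$, and the loci are independent. So for $\alpha<1$ and $b<\infty$, loosely linked loci are independent at very short and at long range, but correlated at the range of the large events.

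\section{Genealogies at one locus}\label{sec:one}

Until Section~\ref{sec:proofs} we take $\alpha<1$, which includes the small system. We write ``whp'' for ``with probability tending to one'', and $x\ll y$ for $x/y\to0$. Constants do not depend on $L$. We pass to subsequences freely to separate cases. Each estimate is proved for every sequence of starting points with a stated property. It is therefore uniform, and can be applied at a stopping time to a random state that has the property in probability.

The free walk $Y$, lifted to $\IR^2$, is a martingale. It satisfies
\begin{gather}
\IE\sup_{t'\le t}|Y(t')-Y(0)|^2\le8Dt,\label{eq:doob}\\
\sup_y\IP[|Y(t)-y|\le d]\le\frac{Cd^2}{Dt\wedge L^2}\qquad(d\ge a,\text{ on }\IT(L)).\label{eq:conc}
\end{gather}
The first bound is Doob's inequality. For the second, jumps of size of order $a$ occur at a rate of order $D/a^2$. So the characteristic function of $Y(t)$ has modulus at most $e^{-cDt|\theta|^2}$ for $|\theta|\le1/a$. Majorizing the indicator of the ball by a Fej\'er kernel bounds the probability by $C(d/L)^2\sum e^{-cDt|\theta|^2}$, the sum being over $\theta\in(2\pi/L)\IZ^2$. This gives (\ref{eq:conc}).

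For $a\ll\ell\le L$, the formulae for $h$ give
\begin{equation}\label{eq:slow}
\sup_{d>0}\frac{h(2d)-h(d)}{h(d\vee\ell)}\to0 .
\end{equation}
In particular there is a sequence $\ell_-$ with $a\ll\ell_-\ll\ell$ and $h(\ell_-)\sim h(\ell)$. With the convention $|\dagger|=0$, define
\[
q_\ell(x)=1\wedge\frac{h(|x|)}{h(\ell)} .
\]
A pair is \emph{$\ell$-close} if $q_\ell(X)\to0$, and \emph{$\ell$-apart} if $q_\ell(X)\to1$. By (\ref{eq:slow}) and the triangle inequality, replacing a lineage by one that is $\ell$-close to it changes $q_\ell$ by $o(1)$.

Let $\zeta$ be the hitting time of $\dagger$, and let $T_d$ be the first time that $|X|\ge d$. Let $G$ be the generator of $X$ killed at $\zeta$. An event that does not merge the pair redistributes the affected lineages independently and uniformly over its disc. Hence \emph{$G$ is symmetric with respect to Lebesgue measure}. The killing rate is $f_s+f_B$, where
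\[
f_s(x)=u_s^2p_s|B(0,R_s)\cap B(x,R_s)|,\qquad f_B(x)=\frac{u_B^2p_B}{\rho A^2}|B(0,R_BA)\cap B(x,R_BA)| .
\]
Notice that $f_s$ is proportional to the density of $\nu$. More precisely,
\begin{equation}\label{eq:kill}
f_s(x)\,dx=2\pi\sigma_s^2u_sp_s\,\nu(dx),\qquad\int f_B=2\pi\sigma_s^2\kappa/b_L .
\end{equation}

\begin{lemma}\label{lem:time}
Let $a\le d\le L/4$. For any $r$ and any starting point, the expected time that $X$ spends outside $\dagger$ before $T_d$ is at most $Cd^2/D$.
\end{lemma}

\begin{proof}
Up to $T_d$, the process $X$ is the difference of two lifted lineages, with $\dagger$ identified with $0$. It is thus a martingale. Outside $\dagger$, a jump of the first lineage leaves the second in place with probability at least $1-u_s\vee u_B$. The quadratic variation therefore accumulates at rate at least $cD$ there. If $U$ is the expected time outside $\dagger$ before $T_d\wedge t$, then $cDU\le\IE|X(T_d\wedge t)|^2$.

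In the frequent case, the right-hand side is at most $Cd^2$. In the rare case it is at most $Cd^2+CU/b_L$, where the second term bounds the expected sum of the squared large jumps of $X$. Since $b_L\to\infty$, that term can be absorbed on the left. Now let $t\to\infty$.
\end{proof}

Let $w_d(x)=\IP_x[T_d<\zeta]$, with $w_d(\dagger)=0$, and let $w_d(\nu)=\int w_d\,d\nu$.

\begin{propn}\label{prop:escape}
Let $a\ll d\le L/4$. Then (\ref{eq:H}) holds, and
\[
\text{\rm(a)}\quad\sup_x|w_d(x)-q_d(x)|\to0,\qquad\qquad\text{\rm(b)}\quad w_d(\nu)\sim1/h(d).
\]
\end{propn}

\begin{proof}
\emph{Step 1: the logarithm.} Let $(R,A')=(R_s,1)$ in the small system, and $(R,A')=(R_B,A)$ otherwise. Suppose that $\chi=\log(d/A')\to\infty$, and let $M$ be the supremum of $w_d$ on $B(0,4RA')$. Outside that ball, the jumps of $X$ are rotation invariant and no longer than $2RA'$. By the mean value property, $\log|X|$ is a martingale until $X$ enters the ball, which it does at distance at least $2RA'$ from the origin. So, for $4RA'\le|x|\le d$,
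\begin{equation}\label{eq:ruin}
\IP_x[T_d\text{ precedes entrance into }B(0,4RA')]=\frac{\log(|x|/A')+O(1)}\chi .
\end{equation}

Consider the small system or the frequent case, so that $A'=a$. From any point of the ball, the pair merges before $T_{8Ra}$ with probability at least $c>0$. To see this, prescribe a bounded number of events of radius $Ra$ that bring the lineages together and merge them within time $\e a^2/D$. For small $\e$, any smaller events move the lineages by less than $Ra/10$ in that time with probability at least $1/2$. Therefore $M\le(1-c)(M+C/\chi)$, so $M=O(1/\chi)$ and
\begin{equation}\label{eq:onescale}
w_d(x)=\frac{\log_+(|x|/a)+O(1)}\chi\qquad(|x|\le d).
\end{equation}
This proves (a) in these two cases.

\emph{Step 2: conservation of flux.} Write $y(x)=\log(|x|/A')/\chi$. We claim that if $w_d=M+(1-M)y+o(1)$ uniformly on $\{4RA'\le|x|\le d\}$, then
\begin{equation}\label{eq:flux}
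\int(f_s+f_B)\,w_d=\frac{2\pi D}\chi\,\bigl(1-M+o(1)\bigr).
\end{equation}
Choose a smooth $\psi$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[3/4,\infty)$, and let $\phi=\psi(y)$. Since $Gw_d=0$ on the support of $\phi$, symmetry gives $\int w_d\,G\phi=0$. On $B(0,4RA')$ we have $G\phi=-f_s-f_B$. Elsewhere $G\phi$ vanishes unless $|x|\ge e^{\chi/4}A'/2$. In that region, Taylor's formula and the symmetry of the jumps give
\[
G\phi=\frac{D\,\psi''(y)}{\chi^2|x|^2}+O\Bigl(\frac{DA'^2}{\chi|x|^4}\Bigr).
\]
The error integrates to $o(D/\chi)$. Now (\ref{eq:flux}) follows in polar coordinates, because $\int\psi''=0$ and $\int y\psi''(y)\,dy=1$.

For the small system, (\ref{eq:flux}) and (\ref{eq:kill}) prove (b). Lemma~\ref{lem:time} for the small system also gives, in any system and for $1\le d_0\le L/4$,
\begin{equation}\label{eq:nolarge}
\IP_x[\text{a large event covers a lineage before }T_{d_0}\wedge\zeta]=O(d_0^2/\rho).
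\end{equation}

\emph{Step 3: the rare case.} Suppose first that $d=O(A)$, so that $h(d)\sim h^\circ(d)$. Part (a) follows from (\ref{eq:nolarge}) with $d_0=d$. For (b), stop at $d_0=d/\log d$. The error in (\ref{eq:nolarge}) is $o(1/\log d)$, and $w_d\to1$ at distance $d_0$ by (a). Hence $w_d(\nu)\sim w_{d_0}^\circ(\nu)\sim1/h(d)$.

Now suppose that $d/A\to\infty$, and put $\bar M=M+1/\chi$. By (\ref{eq:ruin}), $w_d\le C\bar M$ on $B(0,20R_BA)$. The function $w_d$ is radial. Let $M'$ be its value at radius $8R_BA$. Then
\[
w_d(x)=M'+o(\bar M)\qquad\text{for }8R_BA\le|x|\le8R_BA+4R_s .
\]
Indeed, after a rotation the two points to be compared are at bounded distance. Small jumps have a density, so the walks made of small jumps from these points can be coupled by a fixed time $t$, with a probability that tends to one as $t\to\infty$. In that time, whp, no large event occurs and both walks move by $o(A)$. Stop the martingale $w_d(X)$ at $t\wedge T_{12R_BA}\wedge\zeta$. The failure of the coupling then contributes at most its probability times $C\bar M$.

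Next, start in $B(0,4R_BA)$ and stop at $T_{8R_BA}\wedge\zeta$ or at the first large event. By (\ref{eq:nolarge}), and (\ref{eq:onescale}) for the small system,
\[
w_d(x)=M'\,\frac{\log_+|x|}{\log A}+o(\bar M)\qquad(|x|\le4R_BA).
\]
In particular $M'=M+o(\bar M)$. Starting from $\nu$ and stopping at $d_0=A/\log A$ gives
\[
w_d(\nu)=\frac{M+o(\bar M)}{h^\circ(A)} .
\]
By (\ref{eq:ruin}), the hypothesis of Step 2 holds. Put $\gamma_L=1/\log A+\kappa/b_L$, which tends to zero. Using (\ref{eq:kill}) and $D\to\sigma_s^2$, equation (\ref{eq:flux}) becomes
\[
\bigl(M+o(\bar M)\bigr)\gamma_L\chi=1-M+o(1).
\]
Therefore $M\sim1/(1+\gamma_L\chi)=h(A)/h(d)$, and $\bar M\sim M$. Substituting in the preceding estimates for $w_d$ proves (a) and (b).

\emph{Step 4: part (b) in the frequent case.} Let $d_0=\sqrt\rho/\log\rho$, and start from a point $x$ with $d_0\le|x|\le d_0+4R_s$. We claim that $X(\rho\,\cdot)/A$, killed at $\zeta$, converges to the difference process used to define $P(K)$.

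By (\ref{eq:ruin}) for the small system and (\ref{eq:doob}), small events whp do not bring the pair within distance $4R_s$ in time $O(\rho)$. The same holds after a large event that affects the pair without merging it, since the new separation has a bounded density on the scale $A\ge c\sqrt\rho$. Between such events, $X$ is thus whp a random walk, which converges to the required Brownian motion. The rate and the outcome of large events are weakly continuous in $X/A$. This proves the claim.

The time $(T_{KA}\wedge\zeta)/\rho$ is tight by Lemma~\ref{lem:time}. Hence, for fixed $K$,
\[
P(K+1)-o(1)\le w_{KA}(x)\le P(K-1)+o(1).
\]
By (\ref{eq:onescale}), $\chi w_d(x)=(\log K+O(1))w_{KA}(x)$, with a constant independent of $K$. So
\[
P(K+1)(\log K-C)\le\liminf_L\chi w_d(x)\le\limsup_L\chi w_d(x)\le P(K-1)(\log K+C).
\]
The middle terms are finite by (\ref{eq:onescale}), and positive because $P(K)>0$. Letting $K\to\infty$ shows that $H_b$ exists in $(0,\infty)$ and that $\chi w_d(x)\to H_b$.

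Now start from $\nu$, and stop at $T_{d_0}\wedge\zeta$ or at the first large event. By (\ref{eq:nolarge}) and (\ref{eq:onescale}),
\[
w_d(\nu)=\frac{1+o(1)}{h^\circ(d_0)}\,\frac{H_b}\chi+O\Bigl(\frac1{\chi(\log\rho)^2}\Bigr)\sim\frac1{h(d)} .
\]

Finally, let $b=0$. The first event that affects one of the two limiting particles merges them with probability $u_B^2p_B/(2u_B-u_B^2)$. Otherwise their separation is the difference of two uniform points of $B(0,R_B)$. From then on they form a small system with parameters $R_B,u_B,\lambda_B$. Part (b) for that system gives $H_0=(1-u_Bp_B/(2-u_B))/(u_Bp_B)$.
\end{proof}

We can now estimate the coalescence time of a pair on both timescales.

\begin{lemma}\label{lem:pair}
Let $a\ll\ell\le L$.
\begin{itemize}
\item[(a)] Suppose that $t\ll\varpi$ and $\sqrt{Dt}\wedge L=O(\ell)$. If $x$ is $\ell$-apart, then $\inf_{t'\le t}q_\ell(X(t'))\to1$ in probability.
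\item[(b)] If $t\asymp\ell^2/D$, then $\IP_x[\zeta>t]=q_\ell(x)+o(1)$ for every $x$. On $\{\zeta>t\}$, the pair is whp $\ell$-apart at time $t$.
\item[(c)] If $x$ is $L$-apart and $t=O(\varpi)$, then $\IP_x[\zeta\le t]=t/\varpi+O(t^2/\varpi^2)+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose first that $t=O(\ell^2/D)$. Whp, every event covering a lineage before $t$ has radius $o(\ell)$. This is clear if $\ell\gg A$. Otherwise we are in the rare case and $t\ll\rho$.

Stopped at $T_{\ell/4}\wedge\zeta$, the process $1-w_{\ell/4}(X)$ is a nonnegative martingale. It is uniformly within $o(1)$ of $1-q_\ell(X)$. By Doob's inequality, an $\ell$-apart pair whp remains so until $T_{\ell/4}$. When it next comes within distance $\ell/8$ it is still $\ell$-apart, and the argument starts again. Each return requires the lifted martingale $X$ to move by $\ell/8$. The expected number of returns is therefore $O(Dt/\ell^2)=O(1)$, which proves (a) in this case.

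In the remaining case $\ell\asymp L$, and being $\ell$-apart means that $\log|x|\sim\log L$. Let $g$ be the Green function of the torus, normalized so that $\Delta g=2\pi(\delta_0-L^{-2})$ and $g(x)=\log|x|+O(1)$. Let $\sigma$ be the entrance time of $X$ into $B(0,4R_BA)$. Away from the origin, $g(x)+\pi|x|^2/(2L^2)$ is locally harmonic. Therefore
\begin{equation}\label{eq:green}
g(X(t\wedge\sigma))+2\pi D\,(t\wedge\sigma)/L^2
\end{equation}
is a martingale. The nonnegative submartingale $\max g-g(X(\cdot\wedge\sigma))$ has mean $o(\log L)$ at time $t\ll\varpi$. Doob's inequality completes the proof of (a).

(b) By Lemma~\ref{lem:time}, $\zeta\wedge T_{\ell_-}\ll t$ whp. By (a), after $T_{\ell_-}$ the pair whp stays $\ell$-apart until time $t$. So $\IP_x[\zeta>t]=w_{\ell_-}(x)+o(1)=q_\ell(x)+o(1)$.

(c) By (a), we may take $t\ge L^2/D$. On $\{\sigma\le t\}$ we have $g(X(\sigma))=\log A+O(1)$. On $\{\sigma>t\}$, the ratio $g(X(t))/\log L$ is bounded, and it tends to one in probability by (\ref{eq:conc}). Taking expectations in (\ref{eq:green}) gives
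\[
\IP_x[\sigma\le t]=\frac{\IE_x[t\wedge\sigma]}{\varpi_0}+o(1),\qquad\varpi_0=\frac{L^2\log(L/A)}{2\pi D}.
\]
Thus $\IP_x[\sigma\le t]=t/\varpi_0+O(t^2/\varpi^2)+o(1)$, and intervals of length $o(\varpi)$ contain $\sigma$ with vanishing probability.

Within a further time $o(\varpi)$, whp the pair merges or reaches distance $L/4$. By Proposition~\ref{prop:escape}, it merges first with probability $1-h(A)/h(L)+o(1)$. If it reaches $L/4$ first, a second entrance before $t$ has conditional probability $O(t/\varpi)+o(1)$. Since $(1-h(A)/h(L))/\varpi_0=1/\varpi$, this proves (c).
\end{proof}

The next lemma allows us to pass from pairs to larger samples. Its lineages may belong to any loci.

\begin{lemma}\label{lem:contact}
Consider finitely many lineages that are pairwise $\ell$-apart, where $a\ll\ell\le L$. Suppose that $\IP_x[\zeta\le t]\le\theta+o(1)$ for every $\ell$-apart $x$. On an enlarged space there are independent free walks $Y^v$ and a stopping time $T_c$ with the following properties.
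\begin{itemize}
\item[(a)] Before $T_c$, each lineage $v$ follows $Y^v$ and no two merge. Just before $T_c$, two of the walks are within the diameter of an event of each other.
\item[(b)] $\IP[T_c\le t]\le C\theta+o(1)$.
\item[(c)] At time $T_c$, whp all pairs but one are $\ell$-apart.
\end{itemize}
Consequently, the probability that two different pairs hit $\dagger$ by time $t$ is at most $C\theta^2+o(1)$.
\end{lemma}

\begin{proof}
Order the lineages. Give each its own independent copy $\Pi^v$ of the process of events, and let $Y^v$ be driven by $\Pi^v$. For the true system, use those events of $\Pi^v$ that cover lineage $v$ and no earlier lineage, with the same effect on $v$ as on $Y^v$. From one more copy, use the events that cover none of these lineages. This selection is predictable, so the true system has the right law and is Markov in the enlarged filtration.

Let $T_{vv'}$ be the first time that an event of $\Pi^v$ or $\Pi^{v'}$ covers both $Y^v$ and $Y^{v'}$. Let $T_c$ be the minimum of these times. Then (a) holds.

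Apply the same construction to $v$ and $v'$ alone. The event at $T_{vv'}$ is used with conditional probability $1/2$. It then merges the pair with probability at least $\min_eu_e^2p_e$. So $\IP[T_{vv'}\le t]\le C\,\IP[\zeta\le t]$, which gives (b). With Lemma~\ref{lem:pair}(a), it also shows that $T_c\ge\ell^2/D$ whp.

Any pair other than $\{v,v'\}$ contains a walk that is independent of $T_{vv'}$ and of the other member of the pair. Put $\ell'=\sqrt{DT_c}\wedge L$, so that $\ell'\ge\ell$ whp. By (\ref{eq:conc}), the probability that $T_c=T_{vv'}$ and such a pair is within distance $\e\ell'$ just before $T_c$ is at most $C\e^2+o(1)$. The event at $T_c$ whp has radius $o(\ell')$. This needs checking only for a large event in the rare case. There, for each $K$, whp no large event covers a walk before time $KA^2$. This proves (c).

The last assertion follows from (b), (c) and the strong Markov property at $T_c$.
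\end{proof}

\section{Genealogies at several loci}\label{sec:many}

We shall compute the transition probabilities of the partition over a clock interval of length $\delta$, up to an error $O(\delta^2)+o(1)$. The rates can be read from pairs of lineages. What remains is to show that two transitions rarely occur in the same interval. Constants in $O(\cdot)$ do not depend on $\delta\le1$, and $o(1)$ refers to $L\to\infty$ with $\delta$ fixed.

\subsection{Effective recombination time}

The next lemma says that two lineages in one individual need a time of order $h(\ell)/r$ to separate to distance $\ell$.

\begin{lemma}\label{lem:rec}
Let $a\ll\ell\le L$ and $z=c_0rt/h(\ell)$.
\begin{itemize}
\item[(a)] If $z$ is bounded, then for each $\e\in(0,1)$,
\[
\IP_x\Bigl[\sup_{t'\le t}q_\ell(X(t'))\ge\e\Bigr]\le\frac{q_\ell(x)+z}\e+o(1).
\]
\item[(b)] Suppose that $z\to\infty$, $t=O(\varpi)$ and $\sqrt{Dt}\wedge L\asymp\ell$. From any starting point, the pair is whp $\ell$-apart at time $t$.
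\end{itemize}
\end{lemma}

\begin{proof}
For $a\ll d\le L/4$, the function $w_d$ is harmonic for $X$ in $\{|x|<d\}$, except at $\dagger$. Hence
\begin{equation}\label{eq:mart}
w_d(X(t\wedge T_d))-c_0r\,w_d(\nu)\int_0^{t\wedge T_d}\ind_{\{X(t')=\dagger\}}\,dt'
\end{equation}
is a martingale. Part (a) follows from Doob's inequality and Proposition~\ref{prop:escape}, with $d=\ell/4$.

For (b), the number of visits to $\dagger$ before $T_{\ell_-}$ has mean at most $1/w_{\ell_-}(\nu)\sim h(\ell)$. Each visit lasts $1/(c_0r)$ on average. With Lemma~\ref{lem:time}, this gives
\[
\sup_x\IE_x[T_{\ell_-}]\le C\bigl(h(\ell)/r+\ell_-^2/D\bigr)\ll t .
\]
Choose $t'\ll t$ much larger than this bound. Whp the pair is at distance at least $\ell_-$ at some time in $[t-t',t]$. By Lemma~\ref{lem:pair}(a), it then stays $\ell$-apart until $t$.
\end{proof}

\subsection{Decorrelation on the logarithmic timescale}\label{sec:log}

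In this subsection and the next, we consider either a far sample, or a local sample evolving in the small system. In the second case we keep the values of $\Theta$, $\ell_*$ and $\Psi$ attached to the local sample.

Let $t(s)=\Psi^{-1}(s)$ and $\ell(s)=d(t(s))$. By (\ref{eq:slow}), for $0\le s<s'<s_*$,
\begin{equation}\label{eq:clock}
t(s)\ll t(s')=\ell(s')^2/D\ll\ell_*^2/D\le\Theta,\qquad h(\ell(s'))\sim e^{s'}h(d_L).
\end{equation}
For $s>s_*$ we have $t(s)\sim(s-s_*)\Theta$. Moreover, for $0<s<s_*$,
\begin{equation}\label{eq:open}
\frac{c_0r_kt(s)}{h(\ell(s))}\to\begin{cases}0&\text{if }s<s_k,\\ \infty&\text{if }s>s_k.\end{cases}
\end{equation}
To see this, choose $s'$ strictly between $s$ and $s_k$. Then $t(s')<t_k$ in the first case and $t(s')>t_k$ in the second. By (\ref{eq:clock}), passing between $t(s)$ and $t(s')$ changes time by an unbounded factor, while $h(d(\cdot))$ varies by a bounded factor up to these times. The same comparison, with $\Theta$ in place of $t(s)$, shows that $s_k<s_*<\infty$ implies $\eta_k=\infty$.

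Call $0$, $s_*$, the $s_k$ and the $s_{ij}$ \emph{exceptional}. A configuration is \emph{$s$-good with partition $\pi$} if the following hold.
\begin{itemize}
\item Pairs within a block of $\pi$ are $\ell(s)$-close, and all other pairs are $\ell(s)$-apart.
\item Each lineage is within $O(\ell(s))$ of its sampling point.
\item No block straddles a junction with $s_k<s$, or represents individuals $i,j$ with $s_{ij}>s$.
\end{itemize}
The initial configuration is $0$-good.

\begin{propn}\label{prop:log}
Let $0\le s<s'=s+\delta<s_*$, with $s'$ not exceptional. Start from an $s$-good configuration with partition $\pi$. After time $t(s')-t(s)$, the configuration is whp $s'$-good.

If $[s,s']$ contains no exceptional point, the law of the new partition is the row $\pi$ of $\mathrm{Id}+\delta Q+O(\delta^2)+o(1)$, where $Q$ is the generator of the first phase on this interval. In general, with probability $1-O(\delta)-o(1)$, the new partition is $\pi$ cut at the junctions with $s_k<s'$.
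\end{propn}

\begin{proof}
Write $\ell=\ell(s)$ and $\ell'=\ell(s')$. The duration of the step is asymptotic to $\ell'^2/D$. By (\ref{eq:doob}), lineages move by $O(\ell')$ in probability. If $s_{ij}>s'$ then $|x_i-x_j|\gg\ell'$, so lineages from $i$ and $j$ stay $\ell'$-apart. By (\ref{eq:open}) and Lemma~\ref{lem:rec}(b), any pair separated by a junction with $s_k<s'$ ends $\ell'$-apart whp.

For every other pair, $z\to0$ in Lemma~\ref{lem:rec}. If it starts close, it ends close. If it starts apart, it ends close when it hits $\dagger$, and otherwise it ends apart by Lemma~\ref{lem:pair}(b). So whp each pair ends close or apart. Closeness is transitive, and the configuration is $s'$-good.

An $\ell$-apart pair has $q_{\ell'}\ge e^{-\delta}-o(1)$. By Lemma~\ref{lem:pair}(b), it hits $\dagger$ with probability at most $1-e^{-\delta}+o(1)$. This gives the last assertion. If $s_{ij}<s$, the distance between lineages from $i$ and $j$ is $O(\ell)$, and the hitting probability is then equal to $1-e^{-\delta}+o(1)$.

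Suppose that there is no exceptional point, and choose one representative lineage in each block. Whp every lineage ends close to its representative. By Lemma~\ref{lem:contact}, two different pairs of representatives hit $\dagger$ with probability $O(\delta^2)+o(1)$. Outside that event, the only possible change is the merger of two compatible blocks with $s_{ij}<s$. Each such merger has probability $\delta+O(\delta^2)+o(1)$.
\end{proof}

\subsection{Decorrelation on the linear timescale}

Here ``apart'' means $\ell_*$-apart, and junction $k$ is open if $\eta_k=\infty$. Let $\mu=\lim\Theta/\varpi$, where $\varpi$ refers to the system under consideration. Thus $\mu=1$ for a far sample, and $\mu=0$ in the setting of Theorem~\ref{thm:local}(a). Put
\[
\chi=\log(\ell_*/a),\qquad d_*=\ell_*\chi^{-10},\qquad t_*=\ell_*^2\chi^{-16}/D .
\]
We have $\chi\to\infty$, $h(\ell_*)=O(\chi^2)$ and $h(d_*)\sim h(\ell_*)$. Every event has radius $o(d_*)$. For a closed junction, $r_k\Theta=O(\chi^2)$.

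Let $t\sim\delta\Theta$. By parts (a) and (c) of Lemma~\ref{lem:pair}, and by Lemma~\ref{lem:rec}(a),
\begin{align}
\IP_x[\zeta\le t]&=\mu\delta+O(\delta^2)+o(1)&&\text{if $x$ is apart},\label{eq:merge}\\
\IP_x\Bigl[\sup_{t'\le t}q_{\ell_*}(X(t'))\ge\tfrac12\Bigr]&=O(\delta)+o(1)&&\text{if $q_{\ell_*}(x)\to0$}.\label{eq:split}
\end{align}
In (\ref{eq:split}) and in the next lemma, no open junction separates the two loci. We let $\eta$ be the sum of the $\eta_k$ over the junctions between them.

\begin{lemma}\label{lem:lin}
\begin{itemize}
\item[(a)] From any starting point, at any time $t\asymp\Theta$, the pair is whp at $\dagger$ or apart.
\item[(b)] Let $t\sim\delta\Theta$ and let $x$ be apart. Then
\[
\IP_x[X(t)=\dagger]=\mu\delta+O(\delta^2)+o(1),\qquad \IP_\dagger[X(t)\ne\dagger]=\eta\delta+O(\delta^2)+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $rt_*\to0$, whp no crossover separates the pair during $[t-t_*,t]$. By Lemma~\ref{lem:time}, whp it is at $\dagger$ or at distance at least $d_*$ at some time in this window. If the first happens first, it stays at $\dagger$. Otherwise it stays apart, by Lemma~\ref{lem:pair}(a).

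(b) The first formula follows from (\ref{eq:merge}), (\ref{eq:split}) and (a). For the second, take expectations in (\ref{eq:mart}) with $d=d_*$. The proof of (a) shows that whp $X(t)=\dagger$ on $\{T_{d_*}>t\}$. By Lemma~\ref{lem:time}, the expected time outside $\dagger$ before $T_{d_*}$ is $o(\Theta)$. Therefore
\[
\IP_\dagger[T_{d_*}\le t]=\eta\,\IE_\dagger[t\wedge T_{d_*}]/\Theta+o(1)=\eta\delta+O(\delta^2)+o(1).
\]
After $T_{d_*}$, a return to $\dagger$ before $t$ has conditional probability $O(\delta)+o(1)$ by (\ref{eq:merge}).
\end{proof}

A configuration is \emph{good} if its individuals are pairwise apart and none straddles an open junction. Its partition is the partition into individuals. By Lemmas~\ref{lem:rec}(b) and~\ref{lem:lin}(a), the configuration at any time $t\asymp\Theta$ is whp good, whatever the initial state.

Let $Q$ now be the generator under which compatible blocks merge at rate $\mu$, and blocks are cut at each closed junction $k$ at rate $\eta_k$.

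\begin{propn}\label{prop:lin}
Let $t\sim\delta\Theta$.
\begin{itemize}
\item[(a)] Suppose that initially $q_{\ell_*}\to0$ for pairs within a block of a partition $\pi$, and $q_{\ell_*}\ge1-\delta-o(1)$ for all other pairs. With probability $1-O(\delta)-o(1)$, the partition at time $t$ is $\pi$ cut at the open junctions.
\item[(b)] From a good configuration with partition $\pi$, the law of the partition at time $t$ is the row $\pi$ of $\mathrm{Id}+\delta Q+O(\delta^2)+o(1)$.
\end{itemize}
\end{propn}

\begin{proof}
(a) A pair from different blocks hits $\dagger$ by time $t$ with probability $O(\delta)+o(1)$. This follows from Lemma~\ref{lem:pair}(b) at time $\ell_*^2/D$, and then (\ref{eq:merge}). Pairs within a block are handled by (\ref{eq:split}), since the final configuration is whp good.

(b) Throughout the proof, ``block'' means block of $\pi$. Choose a representative in each block, and construct $T_c$ from the representatives as in Lemma~\ref{lem:contact}. Let $T_e$ be the first time that two lineages of one block have $q_{\ell_*}\ge1/2$. Put $T=T_c\wedge T_e$. By (\ref{eq:merge}), (\ref{eq:split}) and Lemma~\ref{lem:contact},
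\begin{equation}\label{eq:T}
\IP[T\le t]=O(\delta)+o(1).
\end{equation}

We first describe the configuration at $T$. A \emph{crossover time} is a time at which an individual carrying a lineage undergoes a crossover at a closed junction. Its \emph{window} is the following interval of length $t_*$. Crossover times have intensity $O(\chi^2/\Theta)$. We claim that whp the following hold for all crossover times up to $t+t_*$.
\begin{itemize}
\item[(i)] Their windows are disjoint.
\item[(ii)] Each pair separated at such a time reaches $\dagger$ or distance $d_*$ within the window.
\item[(iii)] No lineage moves by more than $\ell_*\chi^{-4}$ within a window, counting the initial jump.
\item[(iv)] Just before each crossover time not exceeding $T_c$, the representatives are at mutual distances greater than $\ell_*\chi^{-2}$.
\end{itemize}
We bound the expected number of violations. For (i) it is $O(\chi^4t_*/\Theta)=O(\chi^{-12})$. For (ii) it is $O(\chi^2\chi^{-4})$, by Lemma~\ref{lem:time} and Markov's inequality. For (iii) it is $O(\chi^2\chi^{-8})$, by (\ref{eq:doob}). For (iv), comparison with the independent walks and (\ref{eq:conc}) give the bound
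\[
\frac{C\chi^2}\Theta\int_0^{2\Theta}\Bigl(1\wedge\frac{\ell_*^2\chi^{-4}}{Dt'\wedge L^2}\Bigr)dt'=O(\chi^{-2}\log\chi).
\]
This proves the claim, and we now assume (i)--(iv).

Call a set of lineages \emph{intact} if one individual carries it. Consider a crossover time not exceeding $T\wedge t$, just before which all blocks are intact. By (iv), the event covers only one block. It leaves that block intact or cuts it into two pieces. Crossovers at open junctions cannot cut a block, so by (i) the pieces and the other blocks remain intact throughout the window. By (iii) and (iv), lineages of different blocks remain at distance at least $\ell_*\chi^{-2}/2$, so $T_c$ is not in the window. By (ii), either the pieces are reunited within the window or $T_e$ occurs in it.

By induction over the crossover times, on $\{T\le t\}$ there are whp only two possibilities.
\begin{itemize}
\item $T=T_c$. All blocks are intact. By Lemma~\ref{lem:contact}(c), all pairs of blocks but one are apart.
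\item $T=T_e$. One block consists of two intact pieces obtained by a single cut. The other blocks are intact, and all lineages of different blocks are apart.
\end{itemize}
Apply (\ref{eq:merge}) and (\ref{eq:split}) at time $T$. With conditional probability $1-O(\delta)-o(1)$, no pair that is apart at $T$ hits $\dagger$ by time $t$, and no pair within an intact block or piece reaches $q_{\ell_*}\ge1/2$. The final configuration is whp good, so these blocks and pieces are intact at time $t$. On $\{T>t\}$, the same reasoning shows that the final partition is whp $\pi$.

By (\ref{eq:T}), we conclude that outside an event of probability $O(\delta^2)+o(1)$, the final partition is $\pi$ or differs from it by one merger of compatible blocks or by one cut. Among these outcomes, a given merger is identified by its two representatives being at $\dagger$. A given cut is identified by the separation of two lineages of the block, taken at the nearest loci on either side of the cut. Lemma~\ref{lem:lin}(b) supplies the probabilities of these events, and they are the entries of $\delta Q$ up to the stated error.
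\end{proof}

\subsection{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Fix finitely many nonexceptional clock times. Include them in a finite grid that starts at $0$, has mesh at most $\delta$, and has no other exceptional point. Apply the Markov property along the grid. Use Proposition~\ref{prop:log} before $s_*$, and Proposition~\ref{prop:lin}(b) after $s_*$.

For the step that crosses $s_*$, use Proposition~\ref{prop:lin}(a). Its hypothesis holds because $h(\ell(s))/h(\ell_*)\to e^{s-s_*}\ge1-\delta$ at the last grid point $s<s_*$. If $s_*=0$, it holds for the initial configuration.

The number of steps that meet an exceptional point is bounded independently of $\delta$. On each of them, the transition probabilities differ from those of the limit by $O(\delta)+o(1)$. On any other step, of length $\delta'$, they differ by $O(\delta'^2)+o(1)$. The total error is $O(\delta)+o(1)$. Letting $L\to\infty$ and then $\delta\to0$ proves that the partitions at the chosen times converge jointly.

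At each grid time, two lineages at the same locus are whp at $\dagger$ or apart, by Lemmas~\ref{lem:pair}(b) and~\ref{lem:lin}(a). So whp they share a block exactly when they have coalesced. The joint distribution functions in (\ref{eq:main}) therefore converge on a dense set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $s<s_*$, we have $t(s)\ll\rho$ by (\ref{eq:clock}). Whp no large event covers a lineage by that time, and lineages move by $o(A)$. Proposition~\ref{prop:log} for the small system thus gives the first phase, as in the preceding proof. If $s_{ij}<s_*$ then $|x_i-x_j|\ll\ell_*=O(A)$, so $\xi_i=\xi_j$. Hence the starting positions in (a) are well defined.

Suppose that $s_*<\infty$. We first study the second phase \emph{without large events}. The proof of Theorem~\ref{thm:far} shows that the partition converges, on the timescale $\Theta$, to the chain with generator $Q$. We need to identify the positions of its blocks as well.

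\emph{Positions when $b<\infty$.} Here $\Theta=\rho$ and $\mu=0$. Start from a good configuration with partition $\pi$. Let $\Delta_v$ be the displacement of lineage $v$ in time $\delta\rho$, divided by $A$. Fix frequencies $\theta_v$ in $\IR^2$, or in $2\pi\IZ^2$ if $\alpha=1$. For a block $I$, let $\theta_I=\sum_{v\in I}\theta_v$, and let $\Delta_I$ be the displacement of its representative.

By (\ref{eq:merge}), Lemma~\ref{lem:contact} applies with $\theta=0$. So the representatives whp follow independent free walks throughout the step, and
\[
\IE\exp\Bigl(i\sum_{I\in\pi}\theta_I\cdot\Delta_I\Bigr)=e^{-\delta W(\pi)}+o(1),\qquad W(\pi)=\frac{b\sigma_s^2}2\sum_{I\in\pi}|\theta_I|^2 .
\]
If the final partition is $\pi$, then whp each lineage has the displacement of its representative. We also have $\IE|\Delta_v|^4\le C\delta^2+o(1)$. By H\"older's inequality, on an event of probability $O(\delta)+o(1)$, replacing the exponential by $1$ costs $O(\delta^{5/4})+o(1)$. Together with Proposition~\ref{prop:lin}(b), this gives
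\[
\IE\Bigl[e^{i\sum_v\theta_v\cdot\Delta_v};\ \text{final partition }\pi'\Bigr]=\bigl(\mathrm{Id}+\delta(Q-W)\bigr)(\pi,\pi')+O(\delta^{5/4})+o(1),
\]
where $W$ acts as a diagonal matrix. Iterating up to time $t\rho$ and letting $\delta\to0$ yields $e^{t(Q-W)}$. By the Feynman--Kac formula, this is the corresponding matrix for the splitting Brownian motions in (a).

An initial step of the kind in Proposition~\ref{prop:lin}(a) does not alter this conclusion. Its error probability is $O(\delta)+o(1)$, and its rescaled displacements have second moment $O(\delta)$.

\emph{Positions when $b=\infty$ and $\alpha=1$.} Here $\Theta\gg L^2$ and $\ell_*=L$. Fix $t>0$ and $K$. The configuration at time $t\Theta-KL^2$ is whp good. During the remaining time, its representatives whp follow independent free walks, by Lemmas~\ref{lem:pair}(a) and~\ref{lem:contact}. Its blocks are whp intact at time $t\Theta$, by Lemmas~\ref{lem:rec}(a) and~\ref{lem:lin}(a).

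After division by $L$, these walks converge to independent Brownian motions on $\IT(1)$, run for time $K$. Let $K\to\infty$. The rescaled positions of the blocks at time $t\Theta$ are then asymptotically independent and uniform, and independent of the partitions at any finite set of times $t'\Theta$ with $t'\le t$.

\emph{Insertion of the large events.} Give each lineage an independent Poisson clock of rate $|B(0,R_BA)|/(\rho A^2)$. When it rings, propose a large event whose centre is uniform in the disc of radius $R_BA$ around that lineage. Accept the event unless it covers an earlier lineage in a fixed ordering. This construction produces exactly the large events that cover the sample.

The clocks are independent of the small events, and their rates converge to finite limits on the timescale $\Theta$. Condition on their ringing times. Up to the first ring, the preceding results apply, and just before it the configuration is whp good. The law of the outcome of a ring is weakly continuous in the rescaled positions, because the boundary of a disc has measure zero. After the ring, the individuals are whp still pairwise apart. Indeed, each new parental position has a bounded density on the scale $A$, and $\ell_*=O(A)$. Proposition~\ref{prop:lin}(a) therefore applies again, for arbitrarily small $\delta$, and cuts any merged block at the open junctions.

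Induction over the rings, whose number in a bounded interval is tight, gives convergence of the finite-dimensional distributions of the partition. The limit is the process described in (a) or (b). The convergence (\ref{eq:main}) follows as in the proof of Theorem~\ref{thm:far}.
\end{proof}

\end{document}
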